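\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Contact Betti numbers and a sliding cone]{Contact Betti numbers of $\QQ$-Gorenstein toric contact manifolds, the Ehrhart series and a sliding cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Abreu, Macarini and Moreira showed that the number of closed Reeb orbits of each degree on a $\QQ$-Gorenstein toric contact manifold is determined by the Ehrhart $\delta$-vector of its toric diagram. We give a shorter proof, in which the pigeonhole principle takes the place of Ehrhart reciprocity. When the cone over the diagram slides backwards along the Reeb vector, it gains one orthant of lattice points for each closed orbit. At suitable times its set of lattice points is a translate of the initial one, and the theorem is one coefficient of the resulting identity. We also deduce their formula for prequantizations, without assuming that the first Chern class vanishes.
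\end{abstract}

\maketitle

\section{Introduction}

A good toric contact manifold $(M^{2n+1},\xi)$ with torsion first Chern class is called $\QQ$-Gorenstein. It is encoded by a rational simplicial polytope $D\subset\RR^n$, its toric diagram, and $mD$ is integral, where $m$ is the order of $c_1(\xi)$. Each vector $\nu=(mv,m)$ with $v\in\inte D$ generates a Reeb vector field $R_\nu$ on $M$. We call $\nu$ \emph{non-degenerate} if all closed orbits of $R_\nu$ are non-degenerate. This holds, for instance, when the coordinates of $\nu$ are linearly independent over $\QQ$.

\begin{definition}[\cite{AMM}]
Let $\nu$ be non-degenerate. A closed orbit $\gamma$ of $R_\nu$ has \emph{degree} $\deg\gamma=\mu_{\rm CZ}(\gamma)+n-2$, where $\mu_{\rm CZ}$ is the rational Conley--Zehnder index. The \emph{contact Betti number} $cb_j(D,\nu)$ counts the closed orbits of degree $j$, iterates included.
\end{definition}

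On the combinatorial side, let $L_D(t)=\#(tD\cap\ZZ^n)$. By Ehrhart's theorem \cite[Chapter 3]{BR} we can write
\begin{equation}\label{eq:delta}
\sum_{t\geq0}L_D(t)\,q^{t/m}=\frac{\delta(q)}{(1-q)^{n+1}}\,,\qquad
\delta(q)=\sum_{0\leq i<m(n+1)}\delta_i\,q^{i/m}\,.
\end{equation}
This defines the $\delta$-vector of $D$. We set $\delta_i=0$ for all other $i\in\ZZ$.

For $m=1$, Abreu and Macarini computed the degrees of the closed orbits \cite{AM1} and related the mean value of the contact Betti numbers to the volume of $D$ \cite{AM2}. With Moreira, they then determined each of these numbers, for every $m$. The purpose of this paper is to give a simpler proof of that result.

\begin{theorem}[{\cite[Theorem 1.2]{AMM}}]\label{thm:main}
Let $D$ be a toric diagram of order $m$ and let $\nu$ be non-degenerate. Then, for every $k\in\frac1m\ZZ$,
\[
cb_{2k}(D,\nu)-cb_{2(k-1)}(D,\nu)=\delta_{m(n-k)}\,.
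\]
\end{theorem}

\noindent All degrees lie in $\frac2m\ZZ$ and exceed $-2$ (Lemma~\ref{lem:degree}). So $cb_{2k}(D,\nu)=\sum_{i\geq0}\delta_{m(n-k+i)}$, the remaining contact Betti numbers vanish, and we may write $cb_j(D)$.

The proof in \cite[Section 5]{AMM} subdivides $D$ at $v$ and counts the rational points inside each simplex, using an adapted lattice basis and a floor-function formula for the index. The answer is a sum of binomial coefficients, which is resummed into the Ehrhart series of the \emph{interior} of $D$. The Ehrhart--Macdonald reciprocity theorem then converts that series into \eqref{eq:delta}. Theorem~\ref{thm:main} has since been applied in \cite{AM3,AMR}, and we know of no other earlier proof in this generality.

Our idea is to count the lattice points \emph{outside} the cone $\sigma$ over $D$. As $s$ increases, the cone $\sigma-s\nu$ gains lattice points exactly when $s$ is the period of a closed orbit, and each orbit brings one copy of $\NN_0^n$. By the pigeonhole principle, there are arbitrarily large $s$ for which $\sigma-s\nu$ has the same lattice points as $\sigma-w$, for some $w\in\ZZ^{n+1}$. At such a time the series \eqref{eq:delta} has merely been multiplied by $q^{-h(w)}$, where $h(w)=w_{n+1}/m$. Equating the two descriptions of the gain gives
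\begin{equation}\label{eq:key}
\bigl(1-q^{-h(w)}\bigr)\,\delta(q)=(1-q^{-1})\sum_{\gamma\text{ of period }\leq s}q^{\,n-\frac12\deg\gamma}\,,
\end{equation}
and for large $s$ the coefficient of $q^{n-k}$ is Theorem~\ref{thm:main}. Reciprocity, the adapted bases and the binomial sums are not needed. From Ehrhart theory we use only \eqref{eq:delta}, which is required to state the theorem.

\begin{remark}
The observation that one closed orbit accounts for one copy of $\NN_0^n$ is taken from the interior count in \cite{AMM}. Shifting a rational cone slightly without changing its lattice points is the device of Beck and Sottile \cite{BS}, who combine it with a triangulation to prove reciprocity. Recurrence on a torus is a familiar tool in index theory, notably in the common index jump theorem of Long and Zhu \cite{LZ}. What we add is the exterior count, closed up by recurrence.
\end{remark}

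In \cite{AMM} the contact Betti numbers are also related to Chen--Ruan cohomology, in two ways. The relation for crepant resolutions combines Theorem~\ref{thm:main} with a version of a theorem of Stapledon \cite{St}, and we leave that step as it is. The relation for prequantizations can be shortened too.

To state it, let $w\in\ZZ^{n+1}\cap\inte\sigma$, so that $R_w$ generates an action of $S^1=\RR/\ZZ$. For $T>0$ let $M^T$ be the fixed set of the time $T$ map of $-R_w$. Over a component $Z$ of $M^T/S^1$ this map acts on $\xi$ with eigenvalues $e^{2\pi ic_1},\dots,e^{2\pi ic_n}$, where $0\leq c_j<1$. Put
\[
\iota(Z)=\sum_jc_j\qquad\text{and}\qquad H_T^\ast=\bigoplus_Z H^{\ast-2\iota(Z)}(Z;\QQ)\,.
\]
Then $H^\ast_{T+1}=H^\ast_T$, and $\bigoplus_{0<T\leq1}H_T^\ast$ is the Chen--Ruan cohomology of $M/S^1$.

\begin{theorem}\label{thm:preq}
With $r=h(w)\in\frac1m\NN$, we have
\[
cb_{2k}(D)=\sum_{T>0}\dim H_T^{2k+2-2rT}\qquad\text{for all }k\in\QQ\,.
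\]
\end{theorem}

\noindent For $m=1$ this is \cite[Theorem 1.7]{AMM}. A version for $m>1$ is anticipated, but not formulated, in \cite[Remark 1.8]{AMM}. We prove Theorem~\ref{thm:main} in Section~\ref{sec:proof} and deduce Theorem~\ref{thm:preq} from it in Section~\ref{sec:preq}.

\subsection{Example}

The lens space $L^5_3(1,1,1)$ has $m=1$, and its cone $\sigma$ is generated by $\nu_1=(1,0,1)$, $\nu_2=(0,1,1)$ and $\nu_3=(-1,-1,1)$. Take a non-degenerate $\nu=(\eps_1,\eps_2,1)$ with $0<\eps_1<\eps_2$ small. For $s=3/2$, the cone $\sigma-s\nu$ has the same lattice points as $\sigma-w$, where $w=(0,0,1)$. Those outside $\sigma$ form three orthants, one for each simple orbit:
\[
\begin{array}{|l|c|}\hline
\text{orthant} & \text{degree of the orbit}\\ \hline
-w+\NN_0\nu_1+\NN_0\nu_2 & 4\\
-w+\nu_3+\NN_0\nu_2+\NN_0\nu_3 & 2\\
-w+\nu_1+\nu_3+\NN_0\nu_1+\NN_0\nu_3 & 0\\ \hline
\end{array}
\]
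Here \eqref{eq:key} says that $\delta(q)=1+q+q^2$, in agreement with $L_D(t)=\frac12(3t^2+3t+2)$. The contact Betti numbers in degrees $0,2,4,6,\dots$ are $1,2,3,3,\dots$.

\section{Polytope geometry}

Let $v_1,\dots,v_d$ be the vertices of $D$ and put $\nu_j=(mv_j,m)\in\ZZ^{n+1}$. For a facet $F$ of $D$, we write $j\in F$ when $v_j$ is a vertex of $F$. Since $D$ is a toric diagram, each facet has $n$ vertices and $\{\nu_j\}_{j\in F}$ is part of a basis of $\ZZ^{n+1}$.

Let $\sigma\subset\RR^{n+1}$ be the cone generated by $\nu_1,\dots,\nu_d$. It is cut out by inequalities $u_F\geq0$, one for each facet, where $u_F$ is a linear form with integer coefficients. The \emph{height} of $x\in\RR^{n+1}$ is $h(x)=x_{n+1}/m$. Thus $h(\nu_j)=1$, and the vectors $\nu$ of the introduction are the points of height $1$ in $\inte\sigma$.

For a subset $A$ of a translate of $\sigma$, consider the Laurent series in $q^{1/m}$
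\[
E(A)=\sum_{x\in A\cap\ZZ^{n+1}}q^{h(x)}\,.
\]
The slice of $\sigma$ at height $t/m$ is $tD\times\{t\}$, so \eqref{eq:delta} reads $E(\sigma)=\delta(q)/(1-q)^{n+1}$.

\begin{lemma}\label{lem:return}
Let $\nu\in\inte\sigma$ have height $1$. There are $w\in\ZZ^{n+1}$ of arbitrarily large height, and $s>h(w)$, such that $\sigma-s\nu$ and $\sigma-w$ contain the same lattice points.
\end{lemma}

\begin{proof}
The open set $U=\{y:0<u_F(y)<1\text{ for all }F\}$ contains $\eps\nu$ for some $\eps>0$. Given $N>0$, two of the points $N\nu,2N\nu,3N\nu,\dots$ are as close as we like in the compact torus $\RR^{n+1}/\ZZ^{n+1}$. Their difference gives $t\geq N$ and $w\in\ZZ^{n+1}$ with $t\nu-w$ so small that $h(w)>N-1$ and $s\nu-w\in U$, where $s=t+\eps$. Since $U\subset\inte\sigma$, we have $s>h(w)$. For $x\in\ZZ^{n+1}$, the integer part of $u_F(x+s\nu)$ is $u_F(x+w)$. Hence $x+s\nu\in\sigma$ if and only if $x+w\in\sigma$.
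\end{proof}

\section{$\QQ$-Gorenstein toric contact manifolds}\label{sec:toric}

The manifold $(M,\xi)$ is the closed connected toric contact manifold whose moment cone is dual to $\sigma$. We write the torus as $\TT=\RR^{n+1}/\ZZ^{n+1}$ and the class of $y\in\RR^{n+1}$ as $[y]$. We use two standard features of its construction (see \cite{Le,MSY,AM1}).
\begin{itemize}
\item[(a)] The one-dimensional $\TT$-orbits are circles $O_F$, indexed by the facets of $D$. The stabilizer of $p\in O_F$ is $\TT_F=\{[\sum_{j\in F}\theta_j\nu_j]:\theta_j\in\RR\}$. It acts on $\xi_p\cong\CC^n$ by $\diag(e^{2\pi i\theta_j})_{j\in F}$.
\item[(b)] For $\nu\in\inte\sigma$, the flow $p\mapsto[t\nu]\cdot p$ of $R_\nu$ is the Reeb flow of a $\TT$-invariant contact form $\alpha_\nu$.
\end{itemize}

Let $\nu$ be non-degenerate. A closed Reeb orbit is then isolated among those of the same period. It is therefore preserved by the connected group $\TT$, and so it covers some $O_F$. Thus the closed orbits are the pairs $\gamma=(F,T)$, where the period $T>0$ satisfies $[T\nu]\in\TT_F$. For each of them we can write, uniquely,
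\begin{equation}\label{eq:orbit}
T\nu=\lambda_\gamma+\sum_{j\in F}\theta_j\nu_j\,,\qquad\lambda_\gamma\in\ZZ^{n+1},\quad0<\theta_j<1\,.
\end{equation}
The value $\theta_j=0$ is excluded because the $e^{2\pi i\theta_j}$ are eigenvalues of the linearized return map.

A vector $\nu$ with $\QQ$-independent coordinates is indeed non-degenerate. Its Reeb orbits are dense in the $\TT$-orbits, so only the $O_F$ are closed, and $\theta_j=0$ would put $\nu$ in a rational hyperplane.

\section{Conley--Zehnder index}

We recall the definition of the rational index (see \cite[Section 4]{Mc}). Give $\xi$ a $\TT$-invariant complex structure compatible with $d\alpha_\nu$. As $m\,c_1(\xi)=0$, the line bundle $\det(\xi^{\oplus m})$ has a unit section $\tau$. Along a closed orbit $\gamma$, choose a unitary frame of $\xi^{\oplus m}$ with determinant $\tau$. In this frame the linearized flow is a path of symplectic matrices, and $\mu_{\rm CZ}(\gamma)$ is the Conley--Zehnder index of that path divided by $m$.

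The index of a path is invariant under conjugation and under homotopies with fixed endpoints. It is additive for direct sums, and equals $1$ for a plane rotation through an angle in $(0,2\pi)$. Preceding a path by a unitary loop adds twice the winding number of the determinant of the loop \cite[Section 2.4]{Sa}.

\begin{lemma}\label{lem:degree}
A closed orbit $\gamma=(F,T)$ satisfies
\[
\tfrac12\deg\gamma=h(\lambda_\gamma)+n-1>T-1\,.
\]
\end{lemma}

\begin{proof}
For $p\in M$, define $\chi_p:\TT\to U(1)$ by $g_\ast\tau(p)=\chi_p(g)\,\tau(gp)$. Since $M$ is connected, the induced homomorphism $\ZZ^{n+1}\to\ZZ$ of fundamental groups does not depend on $p$. Applying (a) to a facet containing $v_j$ shows that it sends $\nu_j$ to $m$. The $\nu_j$ span $\RR^{n+1}$, so this homomorphism is $mh$.

Now fix $p\in O_F$ and a frame over $O_F$ as above. Let $\Phi(g)\in U(mn)$ be the matrix of $g_\ast:\xi_p^{\oplus m}\to\xi_{gp}^{\oplus m}$, so that $\det\Phi=\chi_p$. By \eqref{eq:orbit}, the path $\Phi([tT\nu])$, $0\leq t\leq1$, is homotopic with fixed endpoints to the loop $\Phi([t\lambda_\gamma])$ followed by $\Phi([t\sum\theta_j\nu_j])$. The loop contributes $2m\,h(\lambda_\gamma)$ to the index. By (a), the second path is a sum of $mn$ rotations through angles in $(0,2\pi)$, and contributes $mn$. So $\mu_{\rm CZ}(\gamma)=2h(\lambda_\gamma)+n$. Finally, $h(\lambda_\gamma)=T-\sum\theta_j>T-n$.
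\end{proof}

\begin{remark}
This is a basis-free form of the index formula in \cite{AM1} and \cite[Section 4]{AMM}. Indeed, complete $\{\nu_j\}_{j\in F}$ to a lattice basis by a vector $\eta$ such that $\nu=\sum b_j\nu_j+b\eta$ with $b>0$. The $N$-th iterate of $O_F$ then has $T=N/b$ and $h(\lambda_\gamma)=\sum\lfloor Nb_j/b\rfloor+Nh(\eta)$.
\end{remark}

\section{Contact Betti numbers from the Ehrhart series}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $x\in\ZZ^{n+1}$. Since $u_F(\nu)>0$ for all $F$, the line $x+t\nu$ meets $\partial\sigma$ at a single time $t=T(x)$, and $x\in\sigma-s\nu$ exactly when $T(x)\leq s$. Suppose that $T=T(x)>0$, and choose a facet $F$ with
\[
x+T\nu=\sum_{j\in F}a_j\nu_j\,,\qquad a_j\geq0\,.
\]
Then $[T\nu]\in\TT_F$, so $\gamma=(F,T)$ is a closed orbit. By \eqref{eq:orbit}, $a_j$ has fractional part $\theta_j>0$. Hence $x+T\nu$ is in the relative interior of a facet of $\sigma$, which makes $F$ unique, and $x$ lies in the orthant
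\[
Q_\gamma=-\lambda_\gamma+\sum_{j\in F}\NN_0\,\nu_j\,.
\]
Conversely, if $\gamma=(F,T)$ is a closed orbit and $x\in Q_\gamma$, then \eqref{eq:orbit} shows that $x+T\nu$ lies in the cone over $F$, so $T(x)=T$. Therefore, for $s>0$, the lattice points of $\sigma-s\nu$ are partitioned into those of $\sigma$ and the finitely many orthants $Q_\gamma$ with $\gamma$ of period at most $s$.

Summing $n$ geometric series and using Lemma~\ref{lem:degree}, we find
\[
E(Q_\gamma)=\frac{q^{-h(\lambda_\gamma)}}{(1-q)^n}=\frac{q^{\,n-1-\frac12\deg\gamma}}{(1-q)^n}\,.
\]
Given $k$, take $w$ and $s$ as in Lemma~\ref{lem:return}, with $s>h(w)>|k|+1$. Then
\[
q^{-h(w)}E(\sigma)=E(\sigma-w)=E(\sigma-s\nu)=E(\sigma)+\sum_{\gamma\text{ of period }\leq s}E(Q_\gamma)\,.
\]
Multiplying by $(1-q)^{n+1}$ and rearranging gives \eqref{eq:key}.

Compare the coefficients of $q^{n-k}$ in \eqref{eq:key}. On the left we get $\delta_{m(n-k)}-\delta_{m(n-k+h(w))}$, and the second term vanishes because $n-k+h(w)>n+1$. On the right we get $cb_{2k}(D,\nu)-cb_{2(k-1)}(D,\nu)$, because by Lemma~\ref{lem:degree} every orbit of degree at most $2k$ has period less than $k+1<s$.
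\end{proof}

\section{Contact Betti numbers of prequantizations}\label{sec:preq}

By Theorem~\ref{thm:main} we may compute each $cb_{2k}(D)$ with a different $\nu$. For $\nu$ close to $w/r$, the closed orbits correspond to critical points of a Morse function. This is the perturbation used by Bourgeois \cite{Bo}. Related index computations over orbifold bases appear in work of Pati \cite{Pa} and of Li and Zhou \cite{LiZ}.

We use the following case of orbifold Morse theory \cite[Section 4]{LT}. Suppose that a Morse function on a compact orbifold has only even indices, and that the local groups preserve the orientations of the negative spaces. Then the $\ell$-th rational Betti number is the number of critical points of index $\ell$.

\begin{proof}[Proof of Theorem~\ref{thm:preq}]
Fix $k$, and take $\nu$ of height $1$, with $\QQ$-independent coordinates, close to $w/r$. For each facet $F$ write $\nu=a(w-\sum_{j\in F}\eps_j\nu_j)$. Here $a$ is close to $1/r$, and the $\eps_j$ are small and non-zero. The closed $R_\nu$-orbits covering $O_F$ are the $\gamma=(F,T/a)$ with $T>0$ and $[Tw]\in\TT_F$, that is, with $O_F\subset M^T$. We may assume $rT\leq k+2$. Indeed, larger $T$ give $\deg\gamma>2k$ by Lemma~\ref{lem:degree}, and also $H_T^{2k+2-2rT}=0$. This leaves finitely many pairs $(F,T)$, independent of $\nu$.

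For such a pair, let $Z$ be the component of $M^T/S^1$ containing the point $O_F$. Write $Tw=\lambda-\sum_{j\in F}c_j\nu_j$, with $\lambda\in\ZZ^{n+1}$ and $0\leq c_j<1$. By (a) we have $\sum c_j=\iota(Z)$, so $h(\lambda)=rT+\iota(Z)$. Moreover
\[
\lambda_\gamma=\lambda-\sum_{j\in F}\lceil c_j+T\eps_j\rceil\,\nu_j\,.
\]
Let $\ell$ be the number of $j$ with $c_j=0$ and $\eps_j<0$. When $\nu$ is close enough to $w/r$, the ceiling is $0$ for these $j$ and $1$ for the others. Lemma~\ref{lem:degree} gives
\begin{equation}\label{eq:morse}
\deg\gamma+2-2rT=2\iota(Z)+2\ell\,.
\end{equation}

The function $f=-\alpha_w(R_\nu)$ descends to the symplectic orbifold $Z$, where up to sign it is a Hamiltonian for the flow induced by $R_\nu$. Since $[\RR\nu]$ is dense in $\TT$, its critical points are the $\TT$-fixed points $O_F\in Z$. In an equivariant Darboux chart of $M/S^1$ at $O_F$,
\[
f=-a+\pi a\sum_{j\in F}\eps_j|z_j|^2\,,\qquad Z=\{z:z_j=0\text{ whenever }c_j\neq0\}\,,
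\]
and the local group acts by complex diagonal matrices. So $f|_Z$ is Morse, with index $2\ell$ at $O_F$, and the quoted result applies. It follows that $H^\ast_T$ has a basis with one element of degree $2\iota(Z)+2\ell$ for each $O_F\subset M^T$. By \eqref{eq:morse}, this element has degree $2k+2-2rT$ exactly when $\deg\gamma=2k$. Summing over $T$ proves the theorem.
\end{proof}

\subsection{Example with $m>1$}

The square $D=[\frac13,\frac23]^2$ is a toric diagram of order $3$. For $w=(1,1,2)$ the circle action is free, with quotient $S^2\times S^2$, and $r=2/3$. Each $T\in\NN$ contributes $1,2,1$ in degrees $\frac{4T}3-2,\frac{4T}3,\frac{4T}3+2$. Hence $cb_{2j/3}(D)$ is $1$ for $j=-1,1,3$, is $2$ for $j=2$ and $j\geq4$, and is $0$ otherwise. These are the values found by direct computation in \cite[Section 4.1]{AMM}.

\end{document}
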